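# Stable multibreathers of the forced-damped FPU lattice at every frequency above the band edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fermi-Pasta-Ulam chain with quartic anharmonicity, viscous damping and a sinusoidal zone-boundary drive. We prove that, at every driving frequency above the phonon band, weak forcing sustains asymptotically stable arrays of even-parity breathers once the ratio of forcing to damping exceeds a locking threshold, which we bound explicitly. The breathers can sit at any well separated positions, and the conditions do not depend on the length of the ring. The number of periodic attractors therefore grows exponentially with the number of particles. No rotating wave, continuum or anti-continuum approximation is made.

## I. Introduction

Anharmonic chains support localized vibrations, or breathers, of odd and even parity [1]. In a damped chain these survive only if an external field replaces the energy they lose. Khomeriki, Lepri and Ruffo [2] studied this balance for the Fermi-Pasta-Ulam (FPU) ring. They computed the instability threshold of the driven zone-boundary mode in the rotating wave approximation. Beyond it, for frequencies above the band, their simulations ended in long-lived arrays of unevenly spaced, even-parity breathers. Their theoretical support for these "multibreathers", continued in Ref. [3], was an approximation by the driven-damped nonlinear Schrödinger equation.

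Rigorous results have since been obtained for neighbouring problems. For the conservative FPU chain, breathers were constructed variationally and at small amplitude [4]. For strongly anharmonic chains, Yoshimura proved spectral stability of the even-parity mode, and Yoshimura and Doi constructed multi-pulse states [5]. Arioli and Koch gave computer-assisted results for selected conservative chains [6]. With damping, stable breathers are known in weakly coupled networks [7], but the monoatomic FPU chain has no such limit. Closest in spirit are the stable solitons and multi-solitons of the driven-damped Schrödinger equation obtained by Bengel and de Rijk [8]. To our knowledge, existence and stability of the states of Ref. [2] have not been proved at any frequency.

Here we prove both, for weak forcing, at all frequencies above the band. There are two obstacles. The conservative breather must be shown to be nondegenerate, with energy increasing with frequency, although it is not known in closed form. Also, the acoustic Floquet multipliers approach 1 as the ring grows, so ordinary perturbation theory is not uniform in its length.

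We borrow several ideas: invariant cones in lattice variational problems [9], total positivity [10], the use of Fourier positivity and of symmetry multipliers for solitary waves [11], the energy-frequency criterion [12], and phase locking by energy balance [13]. The identity that controls the acoustic modes is a damped counterpart of Krein's central stability zone criterion [14].

Section II gives the model and the result. Section III constructs the conservative breather, and Section IV determines its spectral properties. Section V builds the driven multibreathers, and Section VI proves their stability. Section VII lists what remains open.

## II. The driven chain and its attractors

On a ring of $N$ particles, $N$ even, the equations of motion are

$$\ddot u_n=u_{n+1}+u_{n-1}-2u_n+(u_{n+1}-u_n)^3+(u_{n-1}-u_n)^3-\gamma\dot u_n+f(-1)^n\cos\omega t .\tag{1}$$

We fix $\omega>2$ and put $\lambda=\omega^2$, $\Omega=\lambda-4$, $g=\gamma\omega$, $\tau=\omega t$ and $u_n=(-1)^nv_n$. With $(Dv)_n=v_{n-1}+v_n$, Eq. (1) becomes

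$$\mathcal N(v)\equiv-\lambda v''-D^T\big[Dv+(Dv)^3\big]=gv'-f\cos\tau .\tag{2}$$

Functions are antiperiodic, $v(\tau+\pi)=-v(\tau)$, unless otherwise stated. We write $\langle\cdot\rangle$ for the mean over $[0,\pi]$, $(v,w)=\sum_n\langle v_n^*w_n\rangle$ for the scalar product, and $\|\cdot\|$ for its norm.

In Section III we construct an exponentially localized solution $\bar v$ of $\mathcal N(\bar v)=0$ on the infinite chain. It is even in $\tau$ and satisfies $\bar v_{-1-n}=\bar v_n$, so it is an even-parity mode. It defines the numbers

$$B=(\cos\tau,\bar v)>0,\qquad \nu=\frac{\omega\|\bar v'\|^2}{B}\le0.44\,\omega\sqrt{\omega^2-4}.\tag{3}$$

**Theorem.** *Let $\omega>2$ and $0<\varepsilon<1$. There are constants $f_0,C>0$, depending only on $\omega$ and $\varepsilon$, with the following property. Suppose that*

$$0<f\le f_0,\qquad 0<\gamma\le(1-\varepsilon)f/\nu,\qquad d=\lceil C\log(1/f)\rceil .$$

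*For every even $N\ge d$ and every set $J$ of positions on the ring with mutual distances at least $d$, Eq. (1) has a $2\pi/\omega$-periodic solution*

$$u_n(t)=(-1)^n\sum_{j\in J}\bar v_{n-j}(\omega t-\alpha)+O(f),\qquad \alpha=\arcsin(\nu\gamma/f).\tag{4}$$

*At distance at least $d/2$ from $J$ it equals $-(-1)^nf\cos\omega t/(\omega^2-4)+O(f^2)$. The errors are uniform in $n,t,N,J$ and $\gamma$. Every solution starting sufficiently close to it converges exponentially to it, up to a rigid translation of the ring.*

In particular, the ring has at least $2^{\lfloor N/d\rfloor}$ periodic attractors. By (3), it suffices that $f$ be small and $f\ge\frac12\gamma\omega\sqrt{\omega^2-4}$. The breathers follow the field with lag $\alpha$ while the background opposes it, as seen in Ref. [2].

## III. The even-parity breather

**Construction.** Let $y=D\bar v$, $F=y^3$ and $M=DD^T$, and let $G$ be the inverse of $-\partial_\tau^2$. On the Fourier mode $e^{i(kn+m\tau)}$, with $m$ odd, $M$ is the number $2+2\cos k$. The breather equation reads

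$$\lambda y=MG(y+F),\quad\text{or}\quad y=KF,\qquad \hat K=\frac{M}{\lambda m^2-M}.\tag{5}$$

For $w=D\xi$ put $Q(w)=(w,K^{-1}w)=\lambda\|\xi'\|^2-\|w\|^2$. Since $\lambda>4$, this is equivalent to the squared $H^1$ norm of $\xi$.

A nonnegative kernel is called TP$_2$ if its $2\times2$ minors are nonnegative. Compositions of such kernels are TP$_2$, and they preserve the monotonicity of a ratio of two functions [10]. Both $M$, acting on even sequences, and $G$, acting on even functions with kernel $\pi/2-\max(\tau,\tau')$, are TP$_2$.

Let $\mathcal C$ consist of the $y$ with finite $Q$ that are even in $n$ and in $\tau$, have nonnegative space-time Fourier transform, and satisfy the following for $n\ge0$ and $0\le\tau<\pi/2$:

- $y$ is nonnegative and nonincreasing in $n$;
- $y_n/\cos\tau$ is nonincreasing in $\tau$;
- $y_n(\tau)$ is TP$_2$ in $(n,\tau)$.

The map $y\mapsto MG(y+y^3)$ preserves $\mathcal C$. The only point that is not immediate is that $1+y^2$ is TP$_2$. This holds because $A_1A_4\ge A_2A_3$ and $A_1\ge A_2,A_3\ge0$ imply $A_1+A_4\ge A_2+A_3$.

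Minimize $Q(y)/\|y\|_4^2$ over $\mathcal C\setminus\{0\}$. Monotonicity gives $\sup_\tau y_n^2\le\mathrm{const}\cdot Q(y)/|n|$, so normalized minimizing sequences are compact in $L^4$ and a minimizer exists. Scale it so that $Q(y)=\|y\|_4^4\equiv S$.

To verify (5), put $|w|^2=Q(w)+\|w\|^2$ and $\Psi(w)^2=\|w\|^2+\sqrt S\|w\|_4^2$. Then $\Psi\le|\cdot|$ on $\mathcal C$, with equality at $y$. The $|\cdot|$-scalar product of $\tilde y=MG(y+F)/\lambda\in\mathcal C$ with any $w$ is $(y+F,w)$. Its product with $y$ is therefore $|y|^2$, while Hölder's inequality gives $|\tilde y|^2\le\Psi(y)\Psi(\tilde y)\le|y||\tilde y|$. Hence $\tilde y=y$.

Equation (5) shows that $y_n$ and $\bar v_n=(D^TG(y+F))_n/\lambda$ are positive and concave for $|\tau|<\pi/2$. They decay exponentially in $n$, because $\|MG\|/\lambda<1$ and $y_n\to0$.

We need an upper bound on $S$. The trial displacement $v_n=v_{-1-n}=[(1-\kappa)/(1+\kappa)]^n\cos\tau$, $n\ge0$, has $Dv\in\mathcal C$. Summing geometric series and using $1+4\kappa+4\kappa^3\ge(1+\kappa)^3$ gives

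$$\tfrac32S\le\frac{(1+\kappa^2)\,[\Omega(1+\kappa)^2+4\kappa^2]^2}{16\kappa(1+\kappa)^3}.$$

Choose $12\kappa^2=\Omega(1+\kappa)^2$ when $\Omega\le4/3$, and $\kappa=1/2$ otherwise. Then

$$\tfrac32S\le0.385\,\Omega^{3/2}\sqrt{1+\Omega/2}\quad(\Omega\le\tfrac43),\qquad \tfrac32S\le\tfrac5{12}\Omega^2\quad(\Omega\ge\tfrac43).\tag{6}$$

**Time profile.** Superscripts $1$ and $h$ denote the first and the higher harmonics. Define

$$y_n^1=\tfrac2{\sqrt3}a_n\cos\tau,\qquad F_n^1=U_ny_n^1,\qquad U_n=\theta_na_n^2,\qquad V_n=2\langle y_n^2\cos^2\tau\rangle .$$

Let $s=1-2\tau/\pi$. By concavity, $y_n/s$ is nondecreasing on $[0,\pi/2)$. Since $Gs^3$ is proportional to $\chi=(5s-s^5)/4$, Eq. (5) shows that $y_n/\chi$ is nondecreasing.

For a positive profile $Y$ with $Y/\cos\tau$ nonincreasing, consider

$$\frac{\langle Y^3\cos\tau\rangle}{3\langle Y\cos\tau\rangle^3},\qquad\frac{Y(0)^2}{2\langle Y^2\cos^2\tau\rangle},\qquad\frac{\langle Y^4\cos^2\tau\rangle}{2\langle Y^2\cos^2\tau\rangle^2},\qquad\frac{\langle Y^6\rangle}{2\langle Y^3\cos\tau\rangle^2}.$$

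If $Y_1/Y_2$ is nonincreasing, each ratio is at least as large for $Y_1$ as for $Y_2$. For the second ratio this is clear. For the others, scale the denominators to be equal. The difference of their integrands then has mean zero and changes sign once, from plus to minus. The difference of the numerators is its integral against a nonincreasing function, and so is nonnegative.

Elementary integration gives $\langle\chi\cos\tau\rangle=0.46673$, $\langle\chi^3\cos\tau\rangle=0.32560$, $2\langle\chi^2\cos^2\tau\rangle=0.68112$, $2\langle\chi^4\cos^2\tau\rangle=0.53990$ and $\langle\chi^6\rangle=0.25299$. Comparing $y_n$ with $\chi$, with $y_{n+1}$ and with $\cos\tau$, we find for $n\ge0$

$$1\le\theta_{n+1}\le\theta_n\le1.07,\quad y_n^2\le\tfrac32V_n,\quad2\langle y_n^4\cos^2\tau\rangle\le\tfrac76V_n^2,\quad\langle(F_n^h)^2\rangle\le\tfrac15\langle(F_n^1)^2\rangle .\tag{7}$$

Moreover $V_n\le U_n$, by Chebyshev's inequality for the similarly ordered functions $y_n^2$ and $y_n/\cos\tau$.

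**First harmonic.** With $b=(1+U)a$, Eq. (5) gives the exact relation $\lambda a=Mb$. Telescoping yields

$$b_n^2-b_{n-1}b_{n+1}=\lambda\sum_{i\ge n}a_ia_{i+1}(U_i-U_{i+1}).$$

Thus $b$ is log-concave, and so is $a=Mb/\lambda$. At $n=0$, using $\lambda a_0=2(b_0+b_1)$,

$$\sum_{i\ge0}a_ia_{i+1}(U_i-U_{i+1})=a_0^2(U_0-\Omega/4).\tag{8}$$

Use $a_ia_{i+1}\le(a_i^2+a_{i+1}^2)/2$, sum by parts, and use $U_i\ge a_i^2$. The left side is then at most $a_0^2U_0-a_0^4/2$. Therefore

$$a_0^2\le\Omega/2,\qquad\Omega/4<U_0\le0.535\,\Omega .\tag{9}$$

Finally, $\lambda\|\bar v'\|^2=(y+F,y)\le y_0(0)(y+F,\cos\tau)=y_0(0)\lambda B/2$, and $y_0(0)\le a_0/(0.4667\sqrt3)$. This proves the bound in (3).

## IV. Nondegeneracy and energy-frequency slope

Let $\bar L=\mathcal N'(\bar v)$. With $w=D\xi$, its quadratic form is

$$\bar{\mathcal Q}(\xi)=Q(w)-3(w,y^2w).$$

The operator $P=Ky^2$ is compact, nonnegative and self-adjoint for $Q$, and $Py=y$. We show that $\bar{\mathcal Q}$ has exactly one negative direction and that its kernel is spanned by $\bar v'$. The three parity classes are treated in turn.

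**Perturbations odd in time.** The solution $e=-\bar v'$ of $\bar Le=0$ is positive on $(0,\pi)$. Writing $\xi=e\phi$ gives

$$\bar{\mathcal Q}(\xi)=\sum_n\big\langle\lambda e_n^2\phi_n'^2+(1+3y_n^2)e_{n-1}e_n(\phi_n-\phi_{n-1})^2\big\rangle .$$

This is positive unless $\phi$ is constant.

**Perturbations even in time and odd in $n$.** The function $\hat y(k,1)$ is analytic and nonnegative. By (5) and induction on $m$, $\hat y(k,m)>0$ almost everywhere for every odd $m$. Write $\hat w=i\phi\hat y$, with $\phi$ real, odd in $k$ and even in $m$.

Let $d\Pi$ be the measure with density $\prod_{i=1}^4\hat y(k_i,m_i)$ on the set $\sum m_i=0$, $\sum k_i=0$ mod $2\pi$. Then $Q(w)=\int\phi_1^2\,d\Pi$ and $(w,y^2w)=-\int\phi_1\phi_2\,d\Pi$, where $\phi_i=\phi(k_i,m_i)$. By symmetry,

$$\bar{\mathcal Q}=\tfrac14\int(\phi_1+\phi_2+\phi_3+\phi_4)^2\,d\Pi .$$

If this vanishes, then for each $m$ we have $\phi(k_1)+\phi(k_2)+\phi(k_3)=\phi(k_1+k_2+k_3)$ almost everywhere on the torus. The mean $c(s)$ of $e^{is\phi(k)}$ then satisfies $c^3=c$. Continuity gives $c\equiv1$, hence $\phi=0$. So $P<1/3$ on this class.

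**Even perturbations: first harmonic.** Let $K_1=M(\lambda-M)^{-1}$, which is TP$_2$ on even sequences. The top eigenvalue of $K_1U$ is $1$, with positive eigenvector $a$. We claim that its second even eigenvalue $1/\mu$ satisfies $\mu>17/4$.

The map $\phi\mapsto K_1(Ua\phi)/a$ preserves monotonicity in $|n|$. Iterating it on step functions minus their means gives a second eigenvector $w$ with $w/a$ monotone. Since $w$ is orthogonal to $Ua$, we can normalize $w_0=-a_0$. Then $\psi=w+a$ has $\psi_0=0$, and $\psi/a$ is nondecreasing.

The sequence $\varphi=(1+\mu U)w+b$ satisfies $M\varphi=\lambda\psi$ and $\varphi_1=-\varphi_0=(\mu-1)U_0a_0$. Multiply this equation by the shifted sequence $b_{n-j}$ and sum by parts over $n\ge1$:

$$\sum_{n\ge1}\psi_na_{n-j}(\mu U_n-U_{n-j})=(\mu-1)C_j,\qquad C_j=\sum_{n\ge0}W_nX_n .\tag{10}$$

Here $W_n=U_na_n^2$ and $X_n=a_{n-j}/a_n$ for $n\ge1$, while $W_0=U_0a_0^2/2$ and $X_0=2(b_{j-1}+b_j)/(\lambda a_0)$. In particular $C_0=\sum W_n=\sum W_n\psi_n/a_n$. Also $2C_0=\frac32(y^1,F^1)\le\frac32S$.

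Let $j\ge1$. Then $X_n$ is nondecreasing in $n$, by log-concavity of $a$ and because $2(b_{j-1}+b_j)\le\lambda a_{j-1}$. Chebyshev's inequality gives $\sum_{n\ge1}\psi_na_{n-j}U_n\ge C_j$. If $\mu\le17/4$, we may therefore replace $\mu$ by $17/4$ in (10), with "$\ge$" in place of "$=$".

The $n$th term is then $U_na_n\psi_n\big(\frac{17}4X_n-X_n^3\theta_{n-j}/\theta_n\big)$. When $|n-j|\le n$, the bracket is at most $2(17/12)^{3/2}<3.373$. Otherwise $X_n\le1$, and it is at most $17/4-1/1.07<3.373$. Thus $\mu\le17/4$ implies

$$C_j\le1.038\,C_0\quad\text{for all }j\ge1.\tag{11}$$

We contradict (11). Let $r=a_1/a_0=\cos k$. The relation $\lambda a=Mb$ gives $r>1/2$.

Suppose first that $r\le0.93$, and take $j=1$. Then $X_0=1$, and every term with $n\ge1$ of $C_1-1.038C_0$ is positive. Keeping only $n=0,1$,

$$C_1-1.038C_0\ge U_0a_0^2\big[r^3(1-1.038r)/1.07-0.019\big]>0 .$$

Positivity needs checking only at $r=0.5$ and $r=0.93$.

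Suppose next that $r>0.93$, so that $k<0.38$. For $\tilde b_j=b_{j-1}+b_j$, the ratio $(M\tilde b)_j/\tilde b_j=\lambda(a_{j-1}+a_j)/\tilde b_j$ is smallest at $j=1$, where it equals $2+2r$. Since $\lambda a_n=\tilde b_n+\tilde b_{n+1}$, it follows that $C_{j+1}+C_{j-1}\ge2rC_j$. Equation (8) is equivalent to $C_1-C_{-1}=\Omega a_0^2/4$. Comparison with the linear recurrence now gives, for $0\le jk\le\pi$,

$$\frac{C_j}{C_0}\ge\cos jk+\eta\,\frac{\sin jk}{\sin k},\qquad\eta=\frac{\Omega a_0^2}{8C_0}\ge\frac{\Omega U_0}{4.28\cdot\frac32S}.$$

If $\Omega\ge4/3$, Eqs. (6) and (9) give $\eta>0.14$, so $C_1>1.07C_0$.

If $\Omega\le4/3$, we use $\lambda a_0=2(b_0+b_1)$ and $U_1\le r^2U_0$:

$$4U_0^2/\Omega\ge4U_0-\Omega\ge2(1-r)+2U_0(1-r^3)\ge(1+\Omega/2)\sin^2k .$$

With (6), this gives $\eta/\sin k>0.303$. Choose $j$ with $0.19\le jk\le0.38$. On that interval $\cos x+0.303\sin x>1.039$. So (11) fails in every case, and the claim follows.

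**Even perturbations: all harmonics.** We have $K_1^{-1}\ge U$, and $\hat K^{-1}=m^2\hat K_1^{-1}+m^2-1$. Hence

$$Q(w^h)\ge\sum_n(9U_n+8)\langle(w_n^h)^2\rangle .$$

Write $w_n^1=\sqrt2c_n\cos\tau$ and $\varrho_n^2=\langle(w_n^h)^2\rangle$. By (7) and $V_n\le U_n$,

$$\langle y_n^2w_n^2\rangle\le U_n\big(c_n^2+2|c_n|\varrho_n/\sqrt6+\tfrac32\varrho_n^2\big).$$

On the hyperplane $\sum U_na_nc_n=0$ we have $Q(w^1)\ge\frac{17}4\sum U_nc_n^2$. Completing the square in $\varrho_n$ shows that $Q(w)\ge\Lambda(w,y^2w)$ there, provided that $\Lambda<6$ and

$$\Lambda+\frac{\Lambda^2U_0}{48+(54-9\Lambda)U_0}\le\frac{17}4 .$$

By (9), we may take

$$\Lambda=4\quad(\Omega\le1.9),\qquad\Lambda=3.9\quad(\Omega\le3),\qquad\Lambda=3.6\quad(\text{all }\Omega).\tag{12}$$

All even eigenvalues of $P$ other than the simple eigenvalue $1$ are therefore at most $1/\Lambda<1/3$. This completes the proof of nondegeneracy.

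**The slope.** There is now a unique localized solution $z$, even in time, of $\bar Lz=2\lambda\bar v''$, namely $z=\omega\,\partial_\omega\bar v$. We prove that

$$\sigma\equiv\lambda\|\bar v'\|^2-(z,\bar Lz)>0 .\tag{13}$$

In terms of the breather energy, $\sigma=\omega\,dE/d\omega$.

Let $\mathbb E$ denote the average over $(k,m)$ with the probability weight $\hat K\hat F^2/S$, and put $h=1+\hat K=\lambda m^2/(\lambda m^2-M)$. Then $K(y+F)=hy$, so

$$\lambda\|\bar v'\|^2=S\,\mathbb Eh,\qquad(z,\bar Lz)=4Q\big(hy,(1-3P)^{-1}hy\big).$$

Split $hy$ into $(\mathbb Eh)y$ and its $Q$-orthogonal complement. With $\Gamma=1-3/\Lambda$, this gives

$$\sigma/S\ge\mathbb Eh+2(\mathbb Eh)^2-4\,\mathrm{Var}\,h/\Gamma .$$

In terms of $x=\lambda-\Omega h\in[0,4]$ and $\bar x=\mathbb Ex$, it suffices to prove

$$\mathrm{Var}\,x<\tfrac12\Gamma(\lambda-\bar x)(\lambda-\bar x+\Omega/2).\tag{14}$$

Let $\mathbb E_1$ and $\mathbb E_h$ be the contributions to $\mathbb E$ from $|m|=1$ and $|m|\ge3$, and let $p=\mathbb E_h1$. By (7), $\|F^h\|^2\le U_0S/5$. Hence

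$$\mathbb E_h\frac1M\le\frac{U_0}{5(9\lambda-4)},\qquad p\le\frac{0.428\,\Omega}{32+9\Omega}.$$

Monotonicity of $y_n^2$ in $|n|$ gives the virial inequality

$$\sum_n(n+\tfrac12)\langle y_ny_{n+1}(y_n^2-y_{n+1}^2)\rangle\le\tfrac12\sum_n(n+\tfrac12)\langle y_n^4-y_{n+1}^4\rangle=\tfrac12S .$$

In Fourier variables its left side is $-S\,\mathbb E[\sin k\,\partial_k\hat K/\hat K]=\frac12S\,\mathbb ET$, where $T=(4-M)h\in[0,4]$. Since $T=x$ for $|m|=1$, we obtain

$$\mathbb E_1x\le1,\qquad\bar x\le1+4p .$$

For $\Omega\ge1.7$, the bound $\mathrm{Var}\,x\le\bar x(4-\bar x)$ already proves (14):

| $\Omega$ | $\Gamma$ | $\bar x\le$ | $\mathrm{Var}\,x\le$ | right side of (14) $\ge$ |
|---|---|---|---|---|
| $[1.7,1.9]$ | $1/4$ | 1.07 | 3.14 | 3.17 |
| $[1.9,3]$ | $3/13$ | 1.09 | 3.18 | 3.19 |
| $[3,\infty)$ | $1/6$ | 1.20 | 3.36 | 3.52 |

For $\Omega\le1.7$ we use $P\le1/3$ on the odd strain $w=ny$. It has finite $Q$, because $\hat y$ has a double zero at $k=\pi$. Thus

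$$0\le Q\big(w,(1-P)(1-3P)w\big)=(ny,K^{-1}ny)-4(ny,nF)+3(nF,KnF).$$

After integration by parts in $k$, the right side is $S\,\mathbb E[(\partial_k\hat K/\hat K)^2+\partial_k^2\hat K/\hat K]$. Evaluating the derivatives gives

$$\mathbb E\Big[\frac{h(3T+6)}{\lambda m^2}-2h+\frac6M\Big]\ge0 .\tag{15}$$

Multiply (15) by $\lambda\Omega$. For $|m|\ge3$ the first two terms have a negative sum, and the third contributes at most $0.081\Omega^2$. For $|m|=1$ the integrand becomes

$$-3x^2+(14+5\Omega)x-8-10\Omega-2\Omega^2+6\lambda\Omega/M .$$

The relation $\lambda a=Mb$ gives $\lambda\,\mathbb E_1(1/M)\le(1+U_0)(1-p)$. Using (9), we obtain

$$3\,\mathbb E_1x^2\le(14+5\Omega)\,\mathbb E_1x-8-4\Omega+1.291\Omega^2+12p .$$

Consequently

$$\mathrm{Var}\,x\le\mathbb E(x-1)^2\le\mathbb E_1x^2-2\,\mathbb E_1x+1+8p\le1+0.5\Omega+0.431\Omega^2 .$$

The right side of (14) is at least $(3+0.946\Omega)(3+1.446\Omega)/8$. It exceeds the last bound by at least $0.125+0.397\Omega-0.261\Omega^2$, which is positive on $[0,1.7]$. This proves (13) for every $\omega>2$.

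## V. Locked multibreather states

From now on, all constants are independent of $N$, $J$, $f$ and $\gamma$. Note that $g=O(f)$.

Both $\bar v$ and $z$ have the form $D^T$(exponentially localized), by their equations. Cut off the localized sequences at distance $d/4$. For $C$ large, the resulting error is $O(f^2)$. Translate the truncated $\bar v$ and $z$ to the position $j\in J$ and delay them by an arbitrary phase $\alpha_j$. Call the results $v^{(j)}$ and $z^{(j)}$, and put $e^{(j)}=\partial_\tau v^{(j)}$ and $v^0=\sum_jv^{(j)}$.

The operator

$$\tilde L=\mathcal N'(v^0)+\sum_je^{(j)}(e^{(j)},\cdot)$$

has a uniformly bounded inverse from $\ell^\infty(L^2)$ to $\ell^\infty(H^2)$ when $f$ is small. It has Fredholm index zero, so only an a priori bound is needed. If that bound failed, there would be normalized approximate null vectors along a sequence with $d\to\infty$. Centre each one at its largest component and pass to a local limit. This gives a bounded nonzero null vector on the infinite chain, either of $-\lambda\partial_\tau^2-D^TD$ or of a translate of $\bar L+\bar v'(\bar v',\cdot)$.

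The first operator is invertible, with an exponentially decaying kernel, because $\lambda>4$. A bounded null vector of the second therefore decays exponentially, and it vanishes by Section IV. This is a contradiction. Since $\tilde L$ is self-adjoint, the resulting spectral gap also bounds its inverse in $\ell^2$.

By the contraction principle, the equation

$$\mathcal N(v)-gv'+f\cos\tau+\sum_je^{(j)}(e^{(j)},r)=0,\qquad v=v^0+r,\tag{16}$$

has a solution $r=O(f)$ in $\ell^\infty(H^2)$, continuous in the phases. Take the scalar product of (16) with $e^{(j)}$. Since $\bar L\bar v'=0$, we have $(e^{(j)},\mathcal N(v))=O(f^2)$, and so

$$\|e^{(j)}\|^2(e^{(j)},r)=g\|\bar v'\|^2-fB\sin\alpha_j+O(f^2).\tag{17}$$

The leading term vanishes at $\alpha_j=\alpha$, and $\cos\alpha$ is bounded away from zero. For a large constant $C_1$, the right side of (17) therefore has opposite signs on the two $j$th faces of the cube $\max_j|\alpha_j-\alpha|\le C_1f$. By the Poincaré-Miranda theorem, all these expressions vanish at some point of the cube. There $v$ solves (2) and has the form (4).

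For the background, apply $(-\lambda\partial_\tau^2-D^TD)^{-1}$ to $-f\cos\tau+gv'+D^T(Dv)^3$. At distance $d/2$ from $J$ the last two terms contribute $O(f^2)$, and the first gives $-f\cos\tau/\Omega$.

The same energy balance shows that $\nu$ is the true locking threshold at weak damping. If $f\le(1-\varepsilon)\nu\gamma$, the equation $g\|\bar v'\|^2=fB\sin\alpha_j+O(\gamma^2)$ has no root for small $\gamma$. No antiperiodic solution then lies within $O(\gamma)$ of a locked breather.

## VI. Stability of the multibreathers

Perturbations of the solution $v$ obey

$$\lambda\xi''+g\xi'+A(\tau)\xi=0,\qquad A=D^T\big[1+3(Dv)^2\big]D\ge D^TD .\tag{18}$$

The matrix $A$ is real, symmetric and $\pi$-periodic. Let $L=-\lambda\partial_\tau^2-A$, with quadratic form $\mathcal Q$. We now give all the $e^{(j)}$ and $z^{(j)}$ the common phase $\alpha$, which changes $\tilde L$ only by $O(f)$. Then $Le^{(j)}$ and $Lz^{(j)}-2\lambda\partial_\tau e^{(j)}$ are $D^T$ of terms that are $O(f)$ in norm and supported near $j$.

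Let $\xi(\tau+\pi)=\rho\,\xi(\tau)$ be a nonzero solution of (18) with $|\rho|\ge1$. We show that it is a rigid translation.

**Multipliers near $-1$.** Differentiating (2) gives $Lv'=gv''+f\sin\tau$. On the support of $Le^{(j)}$ we have $v'-e^{(j)}=O(f)$. Hence

$$(e^{(j)},Le^{(j)})=(Le^{(j)},v')+O(f^2)=-fB\cos\alpha+O(f^2).$$

Put $\beta=g/2\lambda$ and $\xi=e^{(\mu-\beta)\tau}p$, with $p$ antiperiodic and $\mu$ small. Then $\mathrm{Re}\,\mu\ge\beta>0$ and

$$Lp=2\lambda\mu p'+\lambda(\mu^2-\beta^2)p .$$

Take the scalar product with $p$. The number $(p,p')$ is purely imaginary, and the imaginary part of the identity forces $(p,p')=-i\,\mathrm{Im}\,\mu\,\|p\|^2$. The real part then reads

$$(p,Lp)=\lambda(|\mu|^2-\beta^2)\|p\|^2 .\tag{19}$$

Decompose $p=\sum_jc_j(e^{(j)}+\mu z^{(j)})+q$, with $q$ orthogonal to every $e^{(j)}$. The bound on $\tilde L^{-1}$ gives $\|q\|_{H^2}=O(f+|\mu|^2)|c|$, where $|c|$ is the Euclidean norm. In particular $c\ne0$. Substituting into (19) and dividing by $|c|^2$,

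$$fB\cos\alpha+\sigma|\mu|^2=O\big((f+|\mu|)(f+|\mu|^2)\big).$$

By (13), this is impossible when $f$ and $|\mu|$ are small. So $|1+\rho|\ge\delta$ for a fixed $\delta>0$.

**All other multipliers.** Shift time so that the breathers have their turning point at $\tau=0$. On $[0,\pi]$ write $\xi=c+\zeta$, with $c=[\xi(0)+\xi(\pi)]/2$, so that $\zeta(\pi)=-\zeta(0)$.

By (18), $\mathrm{Im}(\xi^*\cdot\xi')$ decays like $e^{-g\tau/\lambda}$. It is also multiplied by $|\rho|^2\ge1$ over one period, so it vanishes. Multiply (18) by $(\zeta-c)^*$ and integrate over $[0,\pi]$. The boundary term $\lambda(\rho^*-\rho)\,\xi'(0)\cdot\xi(0)^*$ is purely imaginary. The real part gives the exact identity

$$\mathcal Q(\zeta)+c^*\cdot\langle A\rangle c+\frac g{2\pi}\big(|\rho|^2-1\big)|\xi(0)|^2=0 .\tag{20}$$

Thus $\mathcal Q(\zeta)+|Dc|^2\le0$, whatever the length of the ring.

To use this, we need a lower bound on $\mathcal Q$. Consider first one breather on the infinite chain. The function $Z=z+\tau\bar v'$ satisfies $\bar LZ=0$ on $(0,\pi)$ and $Z(\pi)=-Z(0)$. Define

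$$\ell(\zeta)=\zeta(0)\cdot\bar v''(0),\qquad\tilde\ell(\zeta)=\langle\zeta'\cdot Z-\zeta\cdot Z'\rangle .$$

The Wronskian $Z\cdot\bar v''-Z'\cdot\bar v'$ is constant. Evaluating it at $0$ and averaging it give $\ell(Z)=\tilde\ell(\bar v')=-\sigma/\lambda$. Integration by parts gives $\bar{\mathcal Q}(Z,\zeta)=\lambda\ell(\zeta)$, so $\bar{\mathcal Q}(Z)=-\sigma<0$.

Since $\bar{\mathcal Q}$ has only one negative direction, $\bar{\mathcal Q}+C_2|\ell|^2$ is nonnegative for $C_2=2\lambda^2/\sigma$, and it vanishes only on multiples of $\bar v'$. Adding $\epsilon|\tilde\ell|^2$, for any $\epsilon>0$, makes it positive definite. It is then coercive in $H^1$, being a compact perturbation of $Q$.

On the ring, let $\ell_j$ and $\tilde\ell_j$ be the corresponding functionals built from $e^{(j)}$ and $Z^{(j)}=z^{(j)}+\tau e^{(j)}$. Use a quadratic partition of unity with gradients $O(1/d)$, with one member equal to $1$ on each truncated breather. The localization error is $O(1/d)\|\zeta\|^2$, and $\mathcal Q$ is coercive away from the breathers. Hence, for small $f$,

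$$\mathcal Q(\zeta)+\sum_j\big(C_2|\ell_j(\zeta)|^2+\epsilon|\tilde\ell_j(\zeta)|^2\big)\ge c_\epsilon\|\zeta\|_{H^1}^2,\qquad c_\epsilon>0 .\tag{21}$$

It remains to estimate these functionals on our Floquet solution. Let $R_j$ be the norm of $(\zeta,\zeta',Dc)$ restricted to the support of the $j$th breather and its adjacent sites. For $\chi=e^{(j)}$ or $Z^{(j)}$, the Wronskian $W_\chi=\lambda(\xi'\cdot\chi-\xi\cdot\chi')$ satisfies

$$W_\chi'=-g\,\xi'\cdot\chi+\xi\cdot L\chi .$$

Since $L\chi=D^TO(f)$, the variation of $W_\chi$ on $[0,\pi]$ is $O(f)R_j$. On the other hand,

$$W_e(\pi)=-\rho W_e(0),\qquad W_Z(\pi)=-\rho\,[W_Z(0)+\pi W_e(0)].$$

As $|1+\rho|\ge\delta$, both $\rho W_e(0)$ and $W_Z(\tau)$ are $O(f)R_j$.

Now $e^{(j)}(0)=0$ and $\zeta(0)=(1-\rho)\xi(0)/2$, so $\ell_j(\zeta)=O(f)R_j$. Also $\tilde\ell_j(\zeta)=\langle W_Z\rangle/\lambda+c\cdot\langle\partial_\tau Z^{(j)}\rangle$, and the last term depends only on $Dc$ near $j$, because $Z^{(j)}$ is $D^T$ of a localized sequence. Combining these estimates with (20) and (21),

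$$c_\epsilon\|\zeta\|_{H^1}^2+|Dc|^2\le C_3\epsilon|Dc|^2+O(f^2)\big(\|\zeta\|_{H^1}^2+|Dc|^2\big),$$

with $C_3$ independent of $\epsilon$. Choose $\epsilon=1/(2C_3)$ and then $f_0$ small. We obtain $\zeta=0$ and $Dc=0$, which is a rigid translation.

The centre of mass $\bar u$ of (1) decouples exactly and obeys $\ddot{\bar u}+\gamma\dot{\bar u}=0$. All Floquet multipliers of the remaining finite-dimensional system lie strictly inside the unit circle. Linearized stability then gives exponential convergence of nearby solutions, and the theorem is proved. ∎

## VII. Conclusions and perspectives

Multibreathers are true attractors of the forced-damped FPU ring at every frequency above the band. They coexist with the stable zone-boundary mode, which is the case $J=\emptyset$, at arbitrarily small forcing when the damping is small enough. Their uneven spacing reflects the fact that every well separated arrangement is stable.

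We have not computed $f_0$, so the theorem is not claimed for the particular values $\gamma=0.1$, $f=0.225$ simulated in Ref. [2]. The conditions for stability are uniform in $N$, but we do not claim this for the decay rate, since long sound waves are overdamped. The theorem also does not say which arrangement is reached from rest. That question, the fate of closely spaced or odd-parity breathers, and an exact theory of the standing waves below the band edge are left open here.
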